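\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,bm,hyperref}
\numberwithin{equation}{section}

\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\bi}{{\bm i}}
\newcommand{\bj}{{\bm j}}
\newcommand{\bk}{{\bm k}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\si}{\sigma}
\newcommand{\e}{\mathtt{e}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Exactness of standard resolutions]{A short proof of exactness for resolutions of standard KLR modules in type $A$}
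\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buursma, Kleshchev and Steinberg found projective resolutions of the standard modules over KLR algebras of type $A$. We give a short proof of their theorem, valid over any commutative ring. In the polynomial representation the differential becomes multiplication by a vector in an exterior algebra. Contractions then give null-homotopies for a central regular sequence which is as long as the complex, and this forces exactness in positive degrees.
\end{abstract}

\maketitle

\section{Introduction}\label{SIntro}

A Khovanov--Lauda--Rouquier (KLR) algebra $R_\theta$ of finite type has {\em standard modules} $\De(\pi)$, indexed by the Kostant partitions $\pi$ of $\theta$, which categorify a PBW basis \cite{Kato,BKM}. These modules are defined over $\Z$, and the torsion in the extension groups between them has a bearing on modular decomposition numbers \cite[\S4]{KS}. To compute such groups one wants explicit projective resolutions. In type $A$, with the lexicographic convex order, these were found by Buursma, Kleshchev and Steinberg \cite{BKS} and put to use in \cite{BKS2}. The purpose of this paper is to give a short proof of their theorem.

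Every $\De(\pi)$ is an induction product of {\em semicuspidal} standard modules $\De(\al^m)$, and an induction product of projective resolutions is a projective resolution. As $\De(\al^m)$ is projective when $\al$ is simple, only the roots $\al=\al_a+\dots+\al_{b+1}$ with $a\le b$ need attention. Put $\theta:=m\al$ and $N:=m(b-a+1)$. The complex of \cite{BKS} has terms
$$
P_n=\bigoplus_{\la_a+\dots+\la_b=n}q^{s_\la}R_\theta e_\la\qquad(0\le\la_a,\dots,\la_b\le m),
$$
where $e_\la$ is the divided power idempotent of
$$
a^{(m-\la_a)}\cdots b^{(m-\la_b)}\,(b+1)^{(m)}\,b^{(\la_b)}\cdots a^{(\la_a)}.
$$
Each component of the differential carries one strand between the two blocks of its color. The shifts $s_\la$, the maps $d_n$ and the augmentation ${\sf p}$ are recalled in \S\ref{SSComplex}.

\begin{MainTheorem}[\cite{BKS}]\label{TA}
Over any commutative ring $\Bbbk$, the sequence
$$
0\longrightarrow P_N\xrightarrow{d_{N-1}}\cdots\xrightarrow{\ d_1\ }P_1\xrightarrow{\ d_0\ }P_0\xrightarrow{\ {\sf p}\ }\De(\al^m)\longrightarrow0
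$$
is a graded projective resolution of $\De(\al^m)$.
\end{MainTheorem}

The case $m=1$ is due to Brundan, Kleshchev and McNamara \cite[Theorem 4.12]{BKM}. The proof in \cite{BKS} realizes $P_\bullet$ as a summand of the $m$th induced power of their resolution. This requires comparison maps in every homological degree, and two long diagrammatic inductions to show that they are chain maps. Vera \cite[\S6]{Vera} has shown that a related family of complexes, which categorify divided powers of the adjoint action, have homology in one degree only. His argument goes through a short exact sequence of Kang--Kashiwara type and the exactness of a categorified adjoint functor. The proof below uses none of these results, not even the case $m=1$, and it involves no induction on $m$ or on $\al$.

The main idea is as follows. The center of $R_\theta$ contains a regular sequence of length exactly $N$, formed by the differences between the elementary symmetric polynomials in the dots of color $i$ and in the dots of color $i+1$. Sending a strand backwards gives a null-homotopy for each of these elements. But a complex of length $N$ on which a regular sequence of length $N$ is null-homotopic has no higher homology. The homotopy relations, with all their signs, amount to the usual relation between multiplication and contraction in an exterior algebra.

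Both ingredients have a history. Homotopies which send a strand backwards were used for the categorified Serre relations in \cite{KL2} and \cite[\S5]{St}, and for the action of symmetric functions on Rickard complexes in \cite[Proposition 5.7]{RW}, \cite{CLS} and \cite[Lemma 2.30]{HRW}. The passage from homotopies to exactness is an elementary case of the acyclicity lemma of Peskine and Szpiro \cite{PS}. Our contribution is to combine the two for $P_\bullet$, and to check the relations in an exterior algebra. In homological degree zero we do borrow the two comparison maps of \cite[\S3.4]{BKS}, together with a degree argument from \cite[\S3.7]{BKS}; everything we need about them is proved here.

Section~\ref{SPrelim} collects the facts that we quote: the basis theorem, the polynomial representation and the definition of $\De(\al^m)$. In Section~\ref{SRes} we define the complex and the homotopies, and deduce Theorem~\ref{TA} from two propositions. These are verified in Sections~\ref{SHom} and~\ref{SCoker}.

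\section{Preliminaries}\label{SPrelim}

\subsection{Basic notation}
All the modules and maps in Theorem~\ref{TA} arise from their integral versions by extension of scalars, and over $\Z$ all the modules are free abelian groups (see \S\S\ref{SSKLR}, \ref{SSStd}). A bounded exact sequence of free abelian groups splits, and so stays exact after tensoring with $\Bbbk$. We therefore take $\Bbbk=\Z$ from now on.

We write $[r,s]:=\{r,r+1,\dots,s\}$, and $q^nM$ for a graded module $M$ with its degrees raised by $n$. The symmetric group $\Si_k$ has simple transpositions $s_r$, length function $\ell$ and longest element $w_0$; it acts on words by place permutations. The $p$th elementary symmetric polynomial in a set of variables $U$ is $\si_p(U)$. We omit braces around one-element sets.

On polynomials in $u_1,\dots,u_k$, whose coefficients may involve other variables, we have the divided differences $\partial_r:=(u_{r+1}-u_r)^{-1}(1-s_r)$. They are linear over symmetric polynomials. The operator $\partial_{w_0}$ has symmetric values, lowers polynomial degree by $\binom k2$, and sends $u_2u_3^2\cdots u_k^{k-1}$ to $1$. The next formulas are classical.

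\begin{Lemma}\label{LDD}
Let $F_1,\dots,F_k$ be polynomials with $wF_r=F_{w(r)}$ for all $w\in\Si_k$. Then
$$
\partial_1\cdots\partial_{k-1}F_k=\sum_{r=1}^k\frac{F_r}{\prod_{s\ne r}(u_r-u_s)},\qquad
\partial_{k-1}\cdots\partial_1F_1=\sum_{r=1}^k\frac{F_r}{\prod_{s\ne r}(u_s-u_r)}.
$$
Moreover, $\partial_1\cdots\partial_{k-1}$ sends $u_k^{k-1}$ to $1$ and lower powers of $u_k$ to $0$.
\end{Lemma}
\begin{proof}
Being symmetric in $u_1,\dots,u_{k-1}$, the polynomial $F_k$ is a polynomial in $u_k$ with symmetric coefficients. So we may assume that $F_r=u_r^n$. Both sides of the first formula are then the complete symmetric polynomial of degree $n-k+1$, which also gives the last claim. Reversing the order of the variables gives the second formula.
\end{proof}

\subsection{KLR algebras}\label{SSKLR}
Let $\al_i$ $(i\in\Z)$ be the simple roots of type $A_\infty$. For a sum $\theta$ of $d$ simple roots, let $I^\theta$ be the set of words $\bi=i_1\cdots i_d$ with $\al_{i_1}+\dots+\al_{i_d}=\theta$. The algebra $R_\theta$ is generated by orthogonal idempotents $1_\bi$ $(\bi\in I^\theta)$ with sum $1$, commuting elements $y_1,\dots,y_d$, and elements $\psi_1,\dots,\psi_{d-1}$. The remaining relations are $y_r1_\bi=1_\bi y_r$, $\psi_r1_\bi=1_{s_r\cdot\bi}\psi_r$, $\psi_r\psi_t=\psi_t\psi_r$ for $|r-t|>1$, and
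\begin{align*}
(\psi_ry_t-y_{s_r(t)}\psi_r)1_\bi&=\delta_{i_r,i_{r+1}}(\delta_{t,r+1}-\delta_{t,r})1_\bi,\\
\psi_r^21_\bi&=\begin{cases}0&\text{if $i_r=i_{r+1}$},\\ (i_{r+1}-i_r)(y_r-y_{r+1})1_\bi&\text{if $|i_r-i_{r+1}|=1$},\\ 1_\bi&\text{otherwise},\end{cases}\\
(\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r)1_\bi&=\begin{cases}(i_{r+1}-i_r)1_\bi&\text{if $i_r=i_{r+2}=i_{r+1}\pm1$},\\0&\text{otherwise}.\end{cases}
\end{align*}
The degree of $y_r$ is $2$. The degree of $\psi_r1_\bi$ is $-2$, $1$ or $0$ according as $|i_r-i_{r+1}|$ is $0$, $1$ or larger. A reduced expression for $w\in\Si_d$ defines a product $\psi_w$ of the generators $\psi_r$.

\begin{Theorem}[{\cite[Theorem 2.5]{KL1}, \cite[Theorem 3.7]{Ro}}]\label{TBasis}
For any choice of reduced expressions, the elements $y_1^{k_1}\cdots y_d^{k_d}\psi_w1_\bi$ form a basis of $R_\theta$, and so do the elements $\psi_wy_1^{k_1}\cdots y_d^{k_d}1_\bi$. A change of reduced expression alters $\psi_w1_\bi$ by a combination of basis elements whose permutations are shorter than $w$.
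\end{Theorem}

The {\em divided power idempotent} in $R_{k\al_i}$ is $1_{i^{(k)}}:=\psi_{w_0}y_2y_3^2\cdots y_k^{k-1}$. Horizontal concatenation gives idempotents $1_{i_1^{(k_1)}\cdots\, i_r^{(k_r)}}$.

\subsection{Standard modules}\label{SSStd}
For the rest of the paper, fix $a\le b$ and $m\ge1$, and put
$$
\al:=\al_a+\dots+\al_{b+1},\quad l:=b-a+2,\quad\theta:=m\al,\quad R:=R_\theta,
$$
$$
\bi_\al:=a\,(a+1)\cdots(b+1),\qquad\bk:=\bi_\al^m\in I^\theta.
$$
The $R_\al$-module $\De(\al)$ is generated by a vector $v_\al$ of degree $0$ subject to $1_{\bi_\al}v_\al=v_\al$, $\psi_tv_\al=0$ and $y_tv_\al=y_{t+1}v_\al$ for $1\le t<l$. It has basis $\{y_1^nv_\al\mid n\ge0\}$. The last family of relations follows from the others, because $\psi_t^21_{\bi_\al}=(y_t-y_{t+1})1_{\bi_\al}$. Hence the induction product $M:=\De(\al)^{\circ m}$ is generated by $v:=v_\al^{\circ m}$ with defining relations
\begin{equation}\label{EPres}
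1_\bk v=v,\qquad\psi_tv=0\quad(l\nmid t).
\end{equation}
Let $\mathscr D\subseteq\Si_{lm}$ be the set of permutations which are increasing on each of the $m$ consecutive blocks of $l$ positions. By Theorem~\ref{TBasis}, $M$ has the basis
\begin{equation}\label{EBasisM}
\{\psi_wy_l^{k_1}y_{2l}^{k_2}\cdots y_{ml}^{k_m}v\mid w\in\mathscr D,\ k_1,\dots,k_m\ge0\}.
\end{equation}

Let $\zeta_r\in\mathscr D$ interchange the $r$th and $(r+1)$st blocks. The nil-Hecke algebra with generators $\sx_1,\dots,\sx_m,\tau_1,\dots,\tau_{m-1}$ acts on $M$ from the right by $R$-endomorphisms, with $v\sx_r=y_{rl}v$ and $v\tau_r=\psi_{\zeta_r}v$; see \cite[\S3.2]{BKM}. By definition,
$$
\De(\al^m):=q^{\binom m2}M\epsilon,\qquad\text{where $\epsilon$ is the idempotent $\sx_2\sx_3^2\cdots\sx_m^{m-1}\tau_{w_0}$}.
$$

\subsection{The polynomial representation}\label{SSPol}
It is convenient to label dots by their colors. For $i\in[a,b+1]$ and $r\in[1,m]$, define $x_{i,r}\in R$ by $x_{i,r}1_\bi=y_t1_\bi$, where $t$ is the position of the $r$th letter $i$ in $\bi$. By Theorem~\ref{TBasis}, these elements generate a polynomial ring $S\subseteq R$, and the $\psi_w1_\bi$ form a basis of $R$ as a left $S$-module. Put
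$$
X_i:=\{x_{i,1},\dots,x_{i,m}\}.
$$
Let $G\cong(\Si_m)^l$ be the group of permutations of the variables which preserve every $X_i$, and let $\partial_{i,r}$ be the divided difference in $x_{i,r},x_{i,r+1}$. Let $V$ be the free $S$-module on the symbols $[\bi]$ for $\bi\in I^\theta$.

\begin{Theorem}[{\cite[Proposition 3.12]{Ro}, cf.\ \cite[\S2.3]{KL1}}]\label{TPol}
The action of $S$ on $V$ extends to a faithful action of $R$, in which $1_\bi$ is the projection onto $S[\bi]$ and the $\psi_t$ act as follows. If positions $t$ and $t+1$ of $\bi$ hold the $r$th letter $j$ and the $s$th letter $i$, respectively, then for $f\in S$ we have
$$
\psi_t\,f[\bi]=\begin{cases}(\partial_{i,r}f)[\bi]&\text{if $j=i$},\\ (x_{i,s}-x_{i+1,r})f\,[s_t\cdot\bi]&\text{if $j=i+1$},\\ f\,[s_t\cdot\bi]&\text{otherwise}.\end{cases}
$$
\end{Theorem}

In particular, moving a letter to the right past a larger letter does not change the coefficient. The elements of $Z:=S^G$ commute with all of the above operators, so they are central in $R$.

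\section{The resolution and its homotopies}\label{SRes}

\subsection{Combinatorics}\label{SSComb}
Let $\La:=\{\la=(\la_a,\dots,\la_b)\mid\la_i\in[0,m]\}$, let $\e_a,\dots,\e_b\in\La$ be the unit vectors, and write $|\la|:=\la_a+\dots+\la_b$ and $\la_{<i}:=\la_a+\dots+\la_{i-1}$. For $\la\in\La$ put
\begin{align*}
\bj^\la&:=a^{m-\la_a}\cdots b^{m-\la_b}\,(b+1)^m\,b^{\la_b}\cdots a^{\la_a}\in I^\theta,\\
e_\la&:=1_{a^{(m-\la_a)}\cdots\, b^{(m-\la_b)}(b+1)^{(m)}b^{(\la_b)}\cdots\, a^{(\la_a)}}\in R,\\
s_\la&:=-l\textstyle\binom m2+(m+1)|\la|-\sum_{i=a}^b\la_i^2.
\end{align*}
Each $i\in[a,b]$ has a left and a right block in $\bj^\la$, and the letters between these two blocks are exactly the letters larger than $i$.

Suppose that $\la_i<m$, and let $\mu:=\la+\e_i$. Let $[r',r]$ be the set of positions of the left block of $i$'s in $\bj^\la$, and let $[t',t]$ be that of the right block of $i$'s in $\bj^\mu$. Define
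$$
\psi_{\la;i}:=\psi_{t-1}\cdots\psi_{r+1}\psi_r,\qquad\psi'_{\la;i}:=\psi_{r'}\psi_{r'+1}\cdots\psi_{t'-1}.
$$
Thus $\psi_{\la;i}$ turns $\bj^\la$ into $\bj^\mu$ by taking the last $i$ of the left block to the end of the right block. The element $\psi'_{\la;i}$ turns $\bj^\mu$ into $\bj^\la$ by taking the first $i$ of the right block to the beginning of the left block.

\subsection{The complex $P_\bullet$}\label{SSComplex}
The definitions of this subsection are those of \cite{BKS}. Set $P_n:=\bigoplus_{|\la|=n}q^{s_\la}Re_\la$. This module is projective, and it vanishes for $n>N=m(b-a+1)$. We regard elements of $\bigoplus_nP_n$ as row vectors, so that a $\La\times\La$ matrix with $(\mu,\la)$-entry in $e_\mu Re_\la$ acts on them by right multiplication. The maps $d_n:P_{n+1}\to P_n$ are given by the matrix $D$ with entries
$$
D^{\la+\e_i,\la}:=(-1)^{\la_{<i}}\,e_{\la+\e_i}\psi_{\la;i}e_\la\qquad(i\in[a,b],\ \la_i<m),
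$$
and all other entries zero. They preserve degrees, since
$$
\deg(\psi_{\la;i}1_{\bj^\la})=m-2\la_i=s_{\la+\e_i}-s_\la.
$$

For $\bi\in I^\theta$, let $u_\bi$ be the shortest permutation taking the increasing word $\bj^0=a^m\cdots(b+1)^m$ to $\bi$, and put $u:=u_\bk$. Let $w^0_0$ be the longest element of the stabilizer $(\Si_m)^l$ of $\bj^0$. Then $g:=w_0^0u^{-1}$ is the longest permutation taking $\bk$ to $\bj^0$, and we set $\psi_g:=\psi_{w_0^0}\psi_{u^{-1}}$. The idempotent $e_0$ acts as the identity on $Z[\bj^0]$, which contains $\psi_g1_\bk V$, so $e_0\psi_g1_\bk=\psi_g1_\bk$. The augmentation is
$$
{\sf p}:P_0\to\De(\al^m),\quad xe_0\mapsto xv_{\al^m},\qquad\text{where }v_{\al^m}:=\psi_gv\epsilon.
$$
It also preserves degrees, as $\deg(\psi_g1_\bk)=(l-1)\binom m2-2l\binom m2=s_0-\binom m2$.

\subsection{The homotopies}\label{SSHomotopies}
For $i\in[a,b]$ and $p\in[1,m]$, consider the central element
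$$
z_{i,p}:=\si_p(X_i)-\si_p(X_{i+1})\in Z.
$$
Let $H_{i,p}$ be the $\La\times\La$ matrix with entries
$$
H_{i,p}^{\la,\la+\e_i}:=(-1)^{\la_{<i}+\la_i}\,e_\la\,\psi'_{\la;i}\,\si_{p-1}(X_i\sm x_{i,m-\la_i})\,e_{\la+\e_i}\qquad(\la_i<m),
$$
and all other entries zero. It defines $R$-linear maps $P_n\to P_{n+1}$.

\begin{Proposition}\label{PHom}
We have $D^2=0$ and $DH_{i,p}+H_{i,p}D=z_{i,p}\operatorname{diag}(e_\la)$ for all $i\in[a,b]$ and $p\in[1,m]$.
\end{Proposition}

\begin{Proposition}\label{PCoker}
The map ${\sf p}$ is surjective with kernel $\im d_0$.
\end{Proposition}

\subsection{Proof of Theorem~\ref{TA}, assuming Propositions~\ref{PHom} and~\ref{PCoker}}
The $N$ elements $z_{i,p}$, listed in any order as $z_1,\dots,z_N$, together with the $\si_p(X_{b+1})$, are free generators of the polynomial ring $Z$. Since $R$ is free over $S$ and $S$ is free over $Z$, each $P_n$ is a projective $Z$-module. By Proposition~\ref{PHom}, $P_\bullet$ is a complex. Put
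$$
C^k:=P_\bullet/(z_1,\dots,z_k)P_\bullet\qquad(0\le k\le N).
$$
By projectivity over $Z$, we have short exact sequences of complexes
$$
0\longrightarrow C^{k-1}\xrightarrow{\ z_k\ }C^{k-1}\longrightarrow C^k\longrightarrow0\qquad(1\le k\le N).
$$
The null-homotopy of $z_k$ given by Proposition~\ref{PHom} is $Z$-linear, so it descends to $C^{k-1}$. Hence $z_k$ acts as zero on the homology of $C^{k-1}$, and the connecting maps $\mathrm H_{n+1}(C^k)\to\mathrm H_n(C^{k-1})$ are onto. It follows that $\mathrm H_n(P_\bullet)$ is a quotient of $\mathrm H_{n+N}(C^N)$. For $n>0$ this is zero, because $P_{n+N}=0$. Exactness at the remaining two terms is Proposition~\ref{PCoker}.\qed

\section{Verification of the homotopy relations}\label{SHom}
Throughout this section we fix $i\in[a,b]$ and $p\in[1,m]$, and write $H:=H_{i,p}$.

\subsection{Equivariant functions}
A matrix with $(\mu,\la)$-entry in $e_\mu Re_\la$ acts by left multiplication on the space of column vectors $\mathcal F:=\bigoplus_\la e_\la V$. By Theorem~\ref{TPol}, it is determined by this action. So it is enough to check Proposition~\ref{PHom} on $\mathcal F$.

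Put $X:=X_a\cup\dots\cup X_b$. A subset $A\subseteq X$ has {\em type} $\la$ if $|A\cap X_j|=\la_j$ for all $j\in[a,b]$. The subsets of type $\la$ form the $G$-orbit of
$$
A_\la:=\{x_{j,r}\in X\mid r>m-\la_j\},
$$
the set of variables belonging to the right blocks of $\bj^\la$. The idempotent $e_\la$ projects $V$ onto the space of all $F[\bj^\la]$ with $F\in S$ symmetric in each block, that is, with $F$ fixed by the stabilizer of $A_\la$. We may therefore identify
$$
\mathcal F=\{f:\{\text{subsets of }X\}\to S\mid f(wA)=wf(A)\text{ for all }w\in G\text{ and all }A\},
$$
the $\la$-component of $f$ being $f(A_\la)[\bj^\la]$.

Let $K$ be the field of fractions of $S$. For $A$ of type $\la$ and $x\in X_j\sm A$, put
$$
\kappa(x,A):=(-1)^{\la_{<j}}\prod_{x'\in A\cap X_j}(x'-x),
$$
and for $x\in X_i$ put
$$
c_x:=\si_{p-1}(X_i\sm x)\,\frac{\prod_{x'\in X_{i+1}}(x-x')}{\prod_{x'\in X_i\sm x}(x-x')}\in K.
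$$

\begin{Lemma}\label{LFormulas}
For $f\in\mathcal F$ and $A\subseteq X$ we have
$$
(Df)(A)=\sum_{x\in A}\frac{f(A\sm x)}{\kappa(x,A\sm x)},\qquad
(Hf)(A)=\sum_{x\in X_i\sm A}c_x\,\kappa(x,A)\,f(A\cup x).
$$
\end{Lemma}
\begin{proof}
All four expressions are $G$-equivariant in $A$, so it suffices to consider the standard subsets $A_\la$.

Let $\mu=\la+\e_j$ and $k:=m-\la_j$, so that $A_\la=A_\mu\sm x_{j,k}$. The element $\psi_{\la;j}$ moves the $k$th letter $j$ to the right, first past the larger letters and then past $\la_j$ letters $j$. It therefore sends $f(A_\la)[\bj^\la]$ to $F[\bj^\mu]$, where by Lemma~\ref{LDD}
$$
F=\partial_{j,m-1}\cdots\partial_{j,k}\,f(A_\mu\sm x_{j,k})
=(-1)^{\la_{<j}}\sum_{x\in A_\mu\cap X_j}\frac{f(A_\mu\sm x)}{\kappa(x,A_\mu\sm x)}.
$$
This is fixed by the stabilizer of $A_\mu$, so $e_\mu$ does not change $F[\bj^\mu]$. Multiplying by $(-1)^{\la_{<j}}$ and summing over all $j$ with $\mu_j>0$, we get the first formula for $A=A_\mu$.

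For the second formula take $A=A_\la$. Both sides vanish if $\la_i=m$. Otherwise let $\mu:=\la+\e_i$ and $k:=m-\la_i$. The element $\psi'_{\la;i}$ moves the $k$th letter $i$ of $\bj^\mu$ to the left. Passing the larger letters multiplies the coefficient by $\prod_{x'\in X_{i+1}}(x_{i,k}-x')$, and passing the left block applies $\partial_{i,1}\cdots\partial_{i,k-1}$. By Lemma~\ref{LDD}, it sends $\si_{p-1}(X_i\sm x_{i,k})f(A_\mu)[\bj^\mu]$ to $F[\bj^\la]$, where
$$
F=\sum_{x\in X_i\sm A}\frac{\si_{p-1}(X_i\sm x)\prod_{x'\in X_{i+1}}(x-x')}{\prod_{x'\in X_i\sm(A\cup x)}(x-x')}\,f(A\cup x).
$$
Again $e_\la$ does not change $F[\bj^\la]$. Finally, the fraction in this sum equals $c_x\prod_{x'\in A\cap X_i}(x-x')=(-1)^{\la_{<i}+\la_i}c_x\kappa(x,A)$.
\end{proof}

\begin{Example}
Let $a=b=1$, $m=2$, $p=1$, and write $\partial:=\partial_{1,1}$ and $Q_r:=(x_{1,r}-x_{2,1})(x_{1,r}-x_{2,2})$. If $f$ has components $(f_0,f_1,f_2)$, then
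$$
Df=(0,\ f_0,\ \partial f_1),\qquad Hf=(\partial(Q_2f_1),\ -Q_1f_2,\ 0).
$$
The homotopy relation is now the Leibniz rule $\partial(Q_2F)-Q_1\partial F=(\partial Q_2)F$, together with $\partial Q_2=-\partial Q_1=z_{1,1}$.
\end{Example}

\subsection{Proof of Proposition~\ref{PHom}}
Let $E$ be the exterior algebra over $K$ on generators $\xi_x$ $(x\in X)$. Let $\iota_x$ be the contraction, that is, the $K$-linear odd derivation of $E$ with $\iota_x(\xi_{x'})=\delta_{x,x'}$. Order $X$ lexicographically by the subscripts. For $A\subseteq X$, let $\xi_A$ be the product of the $\xi_x$ with $x\in A$ in increasing order, and put
$$
\omega_A:=\Big(\prod_{j=a}^b\ \prod_{\substack{x,x'\in A\cap X_j\\ x<x'}}(x'-x)\Big)\,\xi_A.
$$
These elements form a basis of $E$, so $f\mapsto\hat f:=\sum_Af(A)\,\omega_A$ embeds $\mathcal F$ into $E$.

Suppose that $A$ has type $\la$, that $x\in X_j\sm A$, and that $n$ elements of $A\cap X_j$ are smaller than $x$. Then $\xi_{A\cup x}=(-1)^{\la_{<j}+n}\xi_x\xi_A$, while adjoining $x$ multiplies the Vandermonde factor by $(-1)^n\prod_{x'\in A\cap X_j}(x'-x)$. Hence
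$$
\omega_{A\cup x}=\kappa(x,A)\,\xi_x\omega_A,\qquad\iota_x(\omega_{A\cup x})=\kappa(x,A)\,\omega_A.
$$
Lemma~\ref{LFormulas} now says that
$$
\widehat{Df}=\eta\hat f,\qquad\widehat{Hf}=\iota(\hat f),\qquad\text{where }\ \eta:=\sum_{x\in X}\xi_x,\quad\iota:=\sum_{x\in X_i}c_x\iota_x.
$$
Since $\eta^2=0$, we get $D^2=0$. Since $\iota(\eta\hat f)+\eta\,\iota(\hat f)=\iota(\eta)\hat f$, the matrix $HD+DH$ acts as multiplication by $\iota(\eta)=\sum_{x\in X_i}c_x$.

To evaluate this sum, apply Lagrange interpolation at the points of $X_i$ to the polynomial $\prod_{x'\in X_{i+1}}(T-x')-\prod_{x'\in X_i}(T-x')$, whose degree in $T$ is less than $m$. It shows that this polynomial equals
$$
\sum_{x\in X_i}\ \prod_{x'\in X_{i+1}}(x-x')\prod_{x'\in X_i\sm x}\frac{T-x'}{x-x'}.
$$
Comparing the coefficients of $T^{m-p}$ gives $\sum_{x\in X_i}c_x=z_{i,p}$.\qed

\section{Verification that the cokernel is $\De(\al^m)$}\label{SCoker}
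We already know that ${\sf p}$ preserves degrees, so grading shifts are ignored in this section.

\subsection{Lattice words}
Call $\bi\in I^\theta$ a {\em lattice word} if, for each $i\in[a,b]$, every initial segment of $\bi$ contains at least as many letters $i$ as letters $i+1$. Shuffles of $m$ copies of $\bi_\al$ are lattice words, so (\ref{EBasisM}) gives
\begin{equation}\label{ELatticeM}
1_\bi M=0\quad\text{unless $\bi$ is a lattice word}.
\end{equation}
We show that the cokernel of $d_0$ has the same property.

Write $\bi\rightsquigarrow\bj$ if $\bj$ can be reached from $\bi$ by repeatedly moving a letter to the right past a larger neighbor. In this case $[\bj]\in R[\bi]$ by Theorem~\ref{TPol}. Any word can be reached in this way from its increasing rearrangement; in particular, $\psi_{u_\bi}[\bj^0]=[\bi]$.

\begin{Lemma}\label{LP0}
The map $P_0\to V$, $xe_0\mapsto x[\bj^0]$, is an isomorphism, and it takes $\im d_0$ onto $J:=\sum_{i=a}^bR[\bj^{\e_i}]$.
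\end{Lemma}
\begin{proof}
Every permutation taking $\bj^0$ to $\bi$ has a length-additive factorization $u_\bi w$ with $w\in(\Si_m)^l$, and $\psi_we_0=0$ if $w\ne1$. So $1_\bi Re_0=S\psi_{u_\bi}e_0$ by Theorem~\ref{TBasis}, and this is mapped isomorphically onto $S[\bi]$. The second claim holds because $D^{\e_i,0}[\bj^0]=[\bj^{\e_i}]$.
\end{proof}

\begin{Lemma}\label{LLattice}
If $\bi$ is not a lattice word, then $1_\bi(V/J)=0$.
\end{Lemma}
\begin{proof}
Choose $i\in[a,b]$ and an initial segment of $\bi$ which contains $r$ letters $i$ and $s>r$ letters $i+1$. Let $\bj$ be obtained from $\bi$ by sorting this segment, and also the rest of the word, into increasing order. Then $\bj\rightsquigarrow\bi$, so it is enough to prove that $[\bj]\in J$.

Let $\bj'$ be obtained from $\bj$ by moving its last $i$ to the very end. The word $\bj^{\e_i}$ is an increasing word followed by $i$. So $\bj^{\e_i}\rightsquigarrow\bj'$, and $[\bj']\in J$. Moving the final $i$ back, and then multiplying by a power of $x_{i,m}$, we find that $F[\bj]\in J$ for
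$$
F:=x_{i,m}^{s-r-1}\prod_{t=s+1}^m(x_{i,m}-x_{i+1,t}).
$$
The last $m-r$ letters $i$ of $\bj$ are adjacent, so $J$ also contains $(\partial_{i,r+1}\cdots\partial_{i,m-1}F)[\bj]$. As $F$ is monic of degree $m-r-1$ in $x_{i,m}$, with coefficients in $\Z[X_{i+1}]$, this vector is $[\bj]$ by Lemma~\ref{LDD}.
\end{proof}

\subsection{Two computations}
Put $Y:=\prod_{r=1}^mx_{b+1,r}^{r-1}\in S$.

\begin{Lemma}\label{LOne}
In $V$ we have $\psi_gY[\bk]=[\bj^0]$.
\end{Lemma}
\begin{proof}
In sorting $\bk$, the element $\psi_{u^{-1}}$ moves the $r$th letter $i$ to the left past the $s$th letter $i+1$ exactly when $s<r$, and it never crosses equal letters. Thus
$$
\psi_{u^{-1}}Y[\bk]=F_a\cdots F_bY[\bj^0],\qquad F_i:=\prod_{s<r}(x_{i,r}-x_{i+1,s}).
$$
Now $\psi_{w_0^0}$ applies $\partial_{w_0}$ in each of the alphabets $X_a,\dots,X_{b+1}$, and we perform these operations in this order. The polynomial $F_i$ is $\prod_rx_{i,r}^{r-1}$ plus terms of lower degree in $X_i$, and the factors after $F_i$ do not involve $X_i$. So the step for $X_i$ replaces $F_i$ by $1$, and the last step replaces $Y$ by $1$.
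\end{proof}

\begin{Lemma}\label{LTwo}
In $M$ we have $Y\psi_u\psi_gv=v\epsilon$.
\end{Lemma}
\begin{proof}
Since $Yv=v\sx_2\sx_3^2\cdots\sx_m^{m-1}$, it suffices to show that $\psi_u\psi_gv=v\tau_{w_0}$. Let $W_0\in\mathscr D$ reverse the order of the $m$ blocks of $\bk$. Then $W_0=uw_0^0u^{-1}$, and the lengths add up:
$$
\textstyle 2\ell(u)+\ell(w_0^0)=2\binom l2\binom m2+l\binom m2=l^2\binom m2=\ell(W_0).
$$
Also, a reduced expression $w_0=s_{r_1}\cdots s_{r_n}$ in $\Si_m$ gives a length-additive factorization $W_0=\zeta_{r_1}\cdots\zeta_{r_n}$, and $v\tau_{w_0}=\psi_{\zeta_{r_1}}\cdots\psi_{\zeta_{r_n}}v$. So both vectors have the form $\psi_{W_0}v$, for two reduced expressions of $W_0$.

By Theorem~\ref{TBasis}, their difference is a combination of vectors $y\psi_wv$, where $y$ is a monomial in the dots, $w\ne W_0$, $w\cdot\bk=\bk$, and $\deg(y\psi_w1_\bk)=\deg(\psi_{W_0}1_\bk)$. For $w\notin\mathscr D$ we may use a reduced expression ending in some $s_t$ with $l\nmid t$, and then $\psi_wv=0$. If $w\in\mathscr D$ and $w\cdot\bk=\bk$, then $w$ permutes the blocks of $\bk$. Indeed, each letter $i+1$ stays behind the letter $i$ of its own block, so the first $l$ letters of $w\cdot\bk$ come from a single block, then so do the next $l$ letters, and so on. Each crossing of two blocks has degree $2(l-1)-2l=-2$. Therefore $\deg(\psi_w1_\bk)>\deg(\psi_{W_0}1_\bk)$ for such $w\ne W_0$, and these terms cannot occur.
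\end{proof}

\subsection{Proof of Proposition~\ref{PCoker}}
Identify $P_0/\im d_0$ with $V/J$ by Lemma~\ref{LP0}. There are $R$-homomorphisms
$$
\varphi:V/J\to M,\ \ [\bj^0]+J\mapsto\psi_gv,\qquad\qquad\gamma:M\to V/J,\ \ v\mapsto Y[\bk]+J.
$$
The first exists because $e_0\psi_gv=\psi_gv$ and because the $\bj^{\e_i}$ are not lattice words, so that (\ref{ELatticeM}) applies. The second exists because $s_t\cdot\bk$ is not a lattice word when $l\nmid t$, so that $Y[\bk]+J$ satisfies the relations (\ref{EPres}) by Lemma~\ref{LLattice}.

Lemma~\ref{LOne} says that $\gamma\varphi=\id$. Since $[\bk]=\psi_u[\bj^0]$, Lemma~\ref{LTwo} says that $\varphi\gamma$ is right multiplication by $\epsilon$. Hence $\varphi$ is an isomorphism from $V/J$ onto $M\epsilon$. In particular $\psi_gv\in M\epsilon$, so $\psi_gv=\psi_gv\epsilon=v_{\al^m}$. Thus ${\sf p}$ is the quotient map $P_0\to P_0/\im d_0$ followed by the isomorphism $\varphi$.\qed

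\end{document}
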